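\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathrm e}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\re}{Re}

\title{Sharp recurrence without the van der Corput property\\ inside sets of positive dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

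\begin{document}
\maketitle

\begin{abstract}
Let $(a_n)$ be any increasing sequence of positive integers of polynomial growth, and let $s>2$.
We construct a subsequence which is not a van der Corput set, with a witnessing atom of mass $(s-2)/(2s-2)$, along which the upper limit of every correlation $\mu(A\cap T^{-r}B)$ is at least the power $s/2$ of its lower average along $(a_n)$.
No arithmetic structure or equidistribution is assumed, and the exponent is optimal.
It follows that every sequence of polynomial growth which is recurrent on average contains a set of strong recurrence that is not van der Corput.
We also deduce Farhangi's hereditary conjecture for all sets of nice recurrence of positive dimension.
The main step is a reverse-hypercontractive inequality relative to an arbitrary set of polynomial size.
\end{abstract}

\section{Introduction}

Throughout, $(X,\mathscr B,\mu,T)$ is an invertible probability-preserving system (p.p.s.).
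We put $\T=\R/\Z$ and $\ee(t)=e^{2\pi it}$, and we denote Haar measure on $\T$ by $m_\T$.
For a measure $\sigma$ on $\T$ and a finitely supported measure $\nu$ on $\Z$, we write
$\widehat\sigma(n)=\int\ee(-nt)\,d\sigma(t)$ and $\widehat\nu(\theta)=\sum_r\nu(r)\ee(r\theta)$.

\begin{definition}
Let $R\subseteq\N$ be infinite. Upper limits over $R$ are taken as $r\to\infty$.
\begin{enumerate}
\item $R$ is a \textbf{set of recurrence} if, whenever $\mu(A)>0$ in a p.p.s., some $r\in R$ has $\mu(A\cap T^{-r}A)>0$.
\item $R$ is a \textbf{set of strong recurrence} if $\mu(A)>0$ always implies $\limsup_{r\in R}\mu(A\cap T^{-r}A)>0$.
\item For $s\ge2$, $R$ is a \textbf{set of $s$-nice recurrence} if $\limsup_{r\in R}\mu(A\cap T^{-r}A)\ge\mu(A)^s$ always holds. The case $s=2$ is called \textbf{nice recurrence}.
\item $R$ is a \textbf{van der Corput (vdC) set} if no probability measure on $\T$ with an atom at $0$ has Fourier coefficients vanishing on $R$.
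\end{enumerate}
\end{definition}

The vdC property, introduced by Kamae and Mend\`es France \cite{KMF}, is the standard spectral criterion for recurrence.
Answering a question of Ruzsa, Bourgain \cite{Bourgain} showed that the criterion is not necessary.
Mountakis \cite{Mountakis} showed that it is not necessary even for strong recurrence, as had been asked by Bergelson and Lesigne \cite{BL}.
On Forrest's scale of $s$-nice recurrence \cite{Forrest}, the boundary is now known.
Sets of nice recurrence are vdC, by a theorem of Farhangi and Rodr\'iguez Mart\'in \cite{FRM}.
For each $s>2$, Farhangi \cite{Farhangi} constructed a set of $s$-nice recurrence on which the Fourier coefficients of a probability measure $\sigma$ vanish, where
\[
\sigma(\{0\})=\beta_s:=\frac{s-2}{2s-2}.
\]
He also proved that
\begin{equation}\label{eq:atom}
R\text{ is $s$-nice and }\widehat\sigma|_R=0\quad\Longrightarrow\quad\sigma(\{0\})\le\beta_s
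\end{equation}
for every $s>2$ and every probability measure $\sigma$ \cite[Theorem 1.3]{Farhangi}.

These examples are built from digit expansions or the Chinese remainder theorem, and their recurrence comes from that product structure.
Farhangi conjectured that every set of nice recurrence contains a nested family of such examples \cite[Conjecture 5.1]{Farhangi}.
He reports claimed proofs, in an AI-generated manuscript that he had not fully verified, for difference sets, Hartman sequences, and suitable polynomial images of IP-sets.
Earlier, Griesmer \cite{Griesmer} had found K\v r\'i\v z's separation of topological and measurable recurrence inside every difference set.

Our main result shows that size alone is enough.
The ambient set need not have any structure, and it need not even be recurrent.
Whatever correlations it has on average are inherited by a non-vdC subset, up to the power $s/2$.

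\begin{theorem}\label{thm:main}
Let $R\subseteq\N$ and $c>0$. Let $\nu_1,\nu_2,\ldots$ be finitely supported probability measures on $R$ such that $\min\supp\nu_j\to\infty$ and
\begin{equation}\label{eq:spread}
\nu_j(r)\le r^{-c}\qquad\text{for all $j$ and $r$.}
\end{equation}
There are sets $R_s\subseteq R$ and symmetric probability measures $\sigma_s$ on $\T$, for $s>2$, with the following properties.
\begin{enumerate}
\item For every p.p.s.\ and all $A,B\in\mathscr B$,
\begin{equation}\label{eq:main}
\limsup_{r\in R_s}\mu(A\cap T^{-r}B)\ge
\Big(\liminf_{j\to\infty}\sum_r\nu_j(r)\,\mu(A\cap T^{-r}B)\Big)^{s/2}.
\end{equation}
\item $\widehat\sigma_s$ vanishes on $R_s$, and $\sigma_s(\{0\})=\beta_s$.
\item $R_s\subsetneq R_t$ whenever $2<t<s$.
\end{enumerate}
\end{theorem}

For $R=\N$ and uniform measures on long intervals, this recovers the main theorem of \cite{Farhangi}.
The same example and \eqref{eq:atom} show that the exponent $s/2$ cannot be lowered.
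The next statement is a hereditary form of the theorems of Bourgain and Mountakis.

\begin{corollary}\label{cor:sequences}
Let $(a_n)$ be an increasing sequence in $\N$ with $a_n=O(n^C)$ for some $C$, and put
\[
I(A)=\liminf_{N\to\infty}\frac1N\sum_{n\le N}\mu(A\cap T^{-a_n}A).
\]
If $I(A)>0$ whenever $\mu(A)>0$, then $\{a_n\}$ contains a set of strong recurrence that is not vdC, and the witnessing atom can have any mass in $(0,1/2)$.
If $I(A)\ge\mu(A)^t$ always holds, then the subset with atom $\beta_s$ can be taken to be $(st/2)$-nice.
\end{corollary}

Say that $R$ is a \textbf{set of nice recurrence of positive dimension} if there is $c>0$ such that $R\setminus E$ is a set of nice recurrence whenever $|E\cap[1,N]|=O(N^c)$.
Equivalently, none of the sets $\{r\in R:\mu(A\cap T^{-r}A)>\mu(A)^2-\varepsilon\}$ has counting function $O(N^c)$.

\begin{corollary}\label{cor:conjecture}
Farhangi's conjecture holds for every set $R$ of nice recurrence of positive dimension.
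That is, $R$ has subsets $R_s$, $s>2$, satisfying items 2 and 3 of Theorem~\ref{thm:main}, such that $R_s$ is $t$-nice exactly when $t\ge s$.
\end{corollary}

For example, let $p\in x\Z[x]$ satisfy $p(\N)\subseteq\N$, and let $S$ be the set of positive integers whose digits in base $b\ge2$ are all $0$ or $1$.
Then $p(S)$ has positive dimension in this sense, with any $c<1/(\deg p\cdot\log_2b)$.
Indeed, given $E$, counting lets us choose sums of successive blocks of powers of $b$ that generate an IP-set whose image under $p$ misses $E$.
This image is a set of nice recurrence by \cite[Corollary 2.1]{BFM}.
Taking $b=2$ gives $p(\N)$.

We do not prove the conjecture in full.
Our argument says nothing about sets whose counting function is $N^{o(1)}$, so it does not contain the sparse cases claimed in the manuscript mentioned above.

In \cite{Farhangi}, recurrence comes from the density Frankl--R\"odl theorem, applied to a Boolean cube whose edge differences lie in the set.
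An arbitrary set need not contain the differences of any such cube.
We instead label each $r$ by $(r\theta_1,\ldots,r\theta_k)\in\T^k$, with random $\theta_i$, and select $r$ according to its label.
Selection by a rotation is also used in \cite{Griesmer}, and goes back to the constructions discussed there.
The difficulty is that the system may be chosen after the rotation.
We show that any measure satisfying \eqref{eq:spread} splits, up to a small remainder, into pieces for which almost every character is uncorrelated with all bounded products of convolutions.
On each piece, a dense model argument then supplies the missing product structure.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:invisible} finds the pieces just described.
Section~\ref{sec:relative} proves a reverse-hypercontractive inequality on each of them.
Section~\ref{sec:blocks} turns this into finite sets on which Fourier coefficients can be prescribed exactly.
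Section~\ref{sec:assembly} assembles these sets and proves the results above.
Section~\ref{sec:questions} poses two questions.

\section{Invisible characters}\label{sec:invisible}

In this section and the next, $G=\Z/M\Z$ and $\E$ denotes the average over $G$.
We identify the character $x\mapsto\ee(\theta x)$ with $\theta\in M^{-1}\Z/\Z$.
For a probability measure $\nu$ on $G$, put $(\nu*h)(x)=\sum_r\nu(r)h(x-r)$.

\begin{definition}
A character $\chi$ is \textbf{$(\ell,\eta)$-invisible} for $\nu$ if
\[
\Big|\E\,\chi\prod_{i=1}^\ell(\nu*h_i)\Big|\le\eta
\]
for all complex functions $h_1,\ldots,h_\ell$ with $|h_i|\le1$.
\end{definition}

We record three consequences of the definition.
Taking some $h_i=1$ gives the same bound for fewer factors.
Taking $h_1=\overline\chi$ and all other $h_i=1$ gives $|\sum_r\nu(r)\chi(r)|\le\eta$.
Replacing $x$ by $-x$ and conjugating shows that $\chi$ is also $(\ell,\eta)$-invisible for $\check\nu(r)=\nu(-r)$.

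\begin{proposition}\label{prop:invisible}
Let $c,\eta>0$ and $\ell\in\N$, and let $N$ be sufficiently large in terms of these.
If $M>N$ and $S\subseteq\{1,\ldots,N\}$ has $|S|\ge N^c$, then there is a probability measure supported in $S$ for which all but at most $\eta M$ characters of $G$ are $(\ell,\eta)$-invisible.
\end{proposition}

The proof starts from Bourgain's observation that many differences of large frequencies are again large frequencies.
The closest earlier result that we know is due to Hosseini and Lovett \cite{HL}, who combine this observation with the Balog--Szemer\'edi--Gowers theorem to control the doubling of the large spectrum of a subset.
We need to control products of functions as well as sums of frequencies.
Since errors in $L^2$ do not pass through products, we work at several polynomially small thresholds at once.

\subsection{Additive tools and the choice of thresholds}

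We use two standard facts about finite subsets of abelian groups; see \cite[Chapters 2 and 6]{TV}.
The Balog--Szemer\'edi--Gowers theorem gives an absolute constant $C_0$ with the following property.
If $K_0\ge2$ and $\Theta$ contains at least $|\Theta|^3/K_0$ solutions of $\theta_1-\theta_2=\theta_3-\theta_4$, then some $H\subseteq\Theta$ has $|H|\ge K_0^{-C_0}|\Theta|$ and $|H-H|\le K_0^{C_0}|H|$.
The Pl\"unnecke--Ruzsa inequality says that $|H-H|\le K|H|$ implies $|aH-bH|\le K^{a+b}|H|$, where $aH$ is the $a$-fold sumset.

\begin{lemma}\label{lem:thresholds}
Given $\ell\in\N$, $B\ge1$ and $y>0$, there is $x_*>0$ with the following property.
For every nondecreasing $d:[x_*,\infty)\to[0,2]$ there are $x_*\le x_0\le\cdots\le x_{\ell+1}=y$ such that
\[
x_i\le\frac{x_{i+1}}B,\qquad d(4x_i)-d(x_0)\le\frac{x_{i+1}}B\qquad(0\le i\le\ell).
\]
\end{lemma}

\begin{proof}
Suppose that $d_n$ is a counterexample for $x_*=1/n$.
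Along a subsequence, $d_n$ converges at every positive rational to a nondecreasing function $d$.
Choose positive rationals $x_\ell,\ldots,x_0$, in this order, so small that $x_i$ and $d(4x_i)-d(0+)$ are both strictly less than $x_{i+1}/B$.
Since $d(x_0)\ge d(0+)$, these numbers work for $d_n$ when $n$ is large in the subsequence. This is a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:invisible}}

Let $\nu$ be uniform on $S$, and put $\Theta_x=\{\theta:|\widehat\nu(\theta)|\ge N^{-x}\}$.
Parseval's identity gives
\begin{equation}\label{eq:parseval}
|\Theta_x|\le MN^{2x-c}.
\end{equation}
Take $x_*$ from Lemma~\ref{lem:thresholds} with $y=c/5$ and $B=2\ell(49C_0+5)$.
We may assume that $N\ge13$ and $N^{-x_*}\le1/2$.
Every $\theta$ within $1/(13N)$ of $0$ has $|\widehat\nu(\theta)|\ge1/2$, so $M/(13N)\le|\Theta_x|\le M$ for $x\ge x_*$.
Applying the lemma to $d(x)=2+\log_N(|\Theta_x|/M)$, we obtain $x_0,\ldots,x_{\ell+1}$ with
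\begin{equation}\label{eq:stable}
x_i\le x_{i+1}/B,\qquad|\Theta_{4x_i}|\le N^{x_{i+1}/B}|\Theta|\qquad(0\le i\le\ell),
\end{equation}
where $\Theta=\Theta_{x_0}$.

\emph{A set of frequencies with small doubling.}
For $\theta\in\Theta$, choose $w_\theta$ of modulus one with $w_\theta\widehat\nu(\theta)=|\widehat\nu(\theta)|$.
By Cauchy--Schwarz, every nonempty $H\subseteq\Theta$ satisfies
\begin{equation}\label{eq:ZH}
Z_H:=\sum_r\nu(r)\big|\E_{\theta\in H}w_\theta\ee(r\theta)\big|^2\ge N^{-2x_0}.
\end{equation}
Expanding the square for $H=\Theta$ gives $\E_{\theta,\theta'\in\Theta}|\widehat\nu(\theta-\theta')|\ge N^{-2x_0}$.
Hence at least $N^{-3x_0}|\Theta|^2$ pairs have $\theta-\theta'\in\Theta_{4x_0}$.
By Cauchy--Schwarz and \eqref{eq:stable}, the number of additive quadruples in $\Theta$ is at least
\[
N^{-6x_0}|\Theta|^4/|\Theta_{4x_0}|\ge N^{-7x_1/B}|\Theta|^3.
\]
With $K=N^{7C_0x_1/B}$, we therefore find $H\subseteq\Theta$ such that $|H|\ge|\Theta|/K$ and $|H-H|\le K|H|$.
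The required probability measure will be
\[
\nu'(r)=Z_H^{-1}\nu(r)\big|\E_{\theta\in H}w_\theta\ee(r\theta)\big|^2.
\]

\emph{Covering the spectra of $\nu'$.}
For $1\le i\le\ell$, let $Y_i=\{\psi:|\widehat{\nu'}(\psi)|\ge N^{-x_i}\}$.
If $\psi\in Y_i$, then \eqref{eq:ZH} gives
\[
\E_{\theta,\theta'\in H}|\widehat\nu(\psi+\theta-\theta')|\ge N^{-3x_i}.
\]
Fixing a suitable $\theta'$, we see that $\psi+H-H$ contains at least $N^{-4x_i}|H|$ points of $\Theta_{4x_i}$.
Let $X_i\subseteq Y_i$ be maximal such that the sets $\psi+H-H$, $\psi\in X_i$, are disjoint.
Then
\[
Y_i\subseteq X_i+2H-2H,\qquad |X_i|\le N^{4x_i}|\Theta_{4x_i}|/|H|\le KN^{5x_{i+1}/B}.
\]
Put $\Lambda_i=K^6|X_i|$.
The choice of $B$ gives $\Lambda_i\le N^{x_{i+1}/(2\ell)}$, so
\begin{equation}\label{eq:Lambda}
\Lambda_1\cdots\Lambda_i\le N^{x_{i+1}/2}\qquad(0\le i\le\ell).
\end{equation}

\emph{Truncating the factors.}
Define
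\[
V_i(\psi)=\frac{|\{\theta\in H:\psi+\theta\in Y_i+H\}|}{|H|}.
\]
This function takes values in $[0,1]$, equals $1$ on $Y_i$, and is supported in $X_i+3H-3H$.
It is $|H|^{-1}$ times the convolution of the indicators of $Y_i+H$ and $-H$.
Cauchy--Schwarz and Parseval therefore give
\[
\E_x\Big|\sum_\psi V_i(\psi)\ee(\psi x)\Big|\le\Big(\frac{|Y_i+H|}{|H|}\Big)^{1/2}\le\Lambda_i.
\]
Given $|h_i|\le1$, put $u_i=\nu'*h_i$, and let $v_i$ be obtained by multiplying the Fourier coefficients of $u_i$ by $V_i$.
Then
\[
\|u_i\|_\infty\le1,\qquad\|v_i\|_\infty\le\Lambda_i,\qquad\|u_i-v_i\|_2\le N^{-x_i}.
\]
Replace $u_1,u_2,\ldots$ by $v_1,v_2,\ldots$ in this order. By \eqref{eq:Lambda},
\[
\Big\|\prod_iu_i-\prod_iv_i\Big\|_1\le\sum_{i=1}^\ell\Lambda_1\cdots\Lambda_{i-1}N^{-x_i}\le\ell N^{-x_*/2}.
\]
The Fourier support of $\prod_iv_i$ lies in $\Gamma=X_1+\cdots+X_\ell+3\ell H-3\ell H$, which does not depend on the $h_i$.
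By \eqref{eq:parseval} and \eqref{eq:Lambda},
\[
|\Gamma|\le\Lambda_1\cdots\Lambda_\ell|H|\le N^{c/10}\cdot MN^{2c/5-c}=MN^{-c/2}.
\]
Every character outside $-\Gamma$ is thus $(\ell,\ell N^{-x_*/2})$-invisible for $\nu'$.
For large $N$, this proves the proposition.\qed

\section{A relative reverse-hypercontractive inequality}\label{sec:relative}

Fix $0<\alpha<1$ and $k\in\N$, and put $q=1/(1-\alpha)$.

\subsection{The heat kernel on the torus}

Let
\[
W_0(y)=\prod_{i=1}^k\sum_{m\in\Z}(-1)^m\alpha^{m^2}\ee(my_i)\qquad(y\in\T^k).
\]
This is a heat kernel translated by $(1/2,\ldots,1/2)$, so it is an even probability density.
The next lemma is the circle version of Borell's inequality \cite{Borell}.
We recall its standard derivation; see \cite{MOS} for the general theory.

\begin{lemma}\label{lem:reverse}
For measurable $F,F':\T^k\to[0,1]$,
\[
\iint F(a)F'(b)W_0(a+b)\,da\,db\ge\Big(\int F\int F'\Big)^q.
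\]
\end{lemma}

\begin{proof}
Let $\nabla$ be the gradient divided by $2\pi$, and let $\mathsf H_t$ multiply $\ee(m\cdot x)$ by $e^{-t|m|^2}$.
The logarithmic Sobolev inequality on the circle \cite{Weissler}, which tensorizes to $\T^k$, states that $\Ent(v^2)\le2\int|\nabla v|^2$. Here $\Ent(f)=\int f\log f-\int f\log\int f$.
By approximation, we may assume that $F$ is smooth and positive.
Put $u=\mathsf H_tF$, $\rho=1-\alpha e^{2t}$ and $\|u\|_\rho=(\int u^\rho)^{1/\rho}$. For $\rho\ne0$,
\[
\frac d{dt}\log\|u\|_\rho=\frac{2(1-\rho)}{\rho^2\int u^\rho}\Big(2\int|\nabla u^{\rho/2}|^2-\Ent(u^\rho)\Big)\ge0,
\]
and $\|u\|_\rho$ extends continuously across $\rho=0$.
At $t=0$ we have $\rho=1-\alpha$. When $e^{-t}=\alpha$, we have $\rho=1-1/\alpha$, the H\"older conjugate of $1-\alpha$.
For this $t$, the reverse H\"older inequality gives
\[
\int F'\,\mathsf H_tF\ge\|F'\|_{1-\alpha}\|F\|_{1-\alpha}\ge\Big(\int F\int F'\Big)^q.
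\]
Apply this with $F((1/2,\ldots,1/2)-a)$ in place of $F(a)$.
\end{proof}

Let $\Phi$ be the product of $k$ Fej\'er kernels of degree $k$, and set $W=W_0*\Phi$.
Both $\Phi$ and $W$ are probability densities with frequencies in $\cM=\{-k,\ldots,k\}^k$.
Under $W$ the coordinates are independent, and
\begin{equation}\label{eq:firstcoefficient}
\int\ee(y_i)W(y)\,dy=-\alpha',\qquad\alpha':=\frac{\alpha k}{k+1}.
\end{equation}

\subsection{Transference}

The following argument adapts the duality proof of the dense model theorem, due to Gowers \cite{Gowers} and to Reingold, Trevisan, Tulsiani and Vadhan \cite{RTTV}.

\begin{lemma}\label{lem:transference}
Given $\alpha$, $k$ and $\varepsilon>0$, there are $\ell\ge2$ and $\eta>0$ with the following property.
Let $\nu$ be a probability measure on $G$ and let $\varphi:G\to\T^k$ be a homomorphism.
Suppose that $\chi_m=\ee(m\cdot\varphi)$ is $(\ell,\eta)$-invisible for $\nu$ whenever $0<\|m\|_\infty\le\ell k$.
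Then for all $f,g:G\to[0,1]$, the function $\gamma(r)=\E_xf(x)g(x+r)$ satisfies
\[
\sum_r\nu(r)W(\varphi(r))\gamma(r)\ge\Big(\sum_r\nu(r)\gamma(r)\Big)^q-\varepsilon.
\]
\end{lemma}

\begin{proof}
Let $\delta>0$ be small, and write
\[
B_m(f,g)=\sum_r\nu(r)\chi_m(r)\,\E_xf(x)g(x+r).
\]

\emph{Changing the phases.}
We claim that for each $b\in\T^k$ there is $g_b:G\to[0,1]$ with
\begin{equation}\label{eq:phases}
|B_m(h,g_b)-\ee(m\cdot b)B_m(h,g)|\le\delta\qquad(m\in\cM,\ |h|\le1).
\end{equation}
By the minimax theorem, it suffices to fix functions $(h_m)_{m\in\cM}$ with $|h_m|\le1$ and find $g':G\to[0,1]$ such that
\begin{equation}\label{eq:dual}
\re\sum_{m\in\cM}\big(\ee(m\cdot b)B_m(h_m,g)-B_m(h_m,g')\big)\le\delta.
\end{equation}
A change of variables gives $B_m(h,g)=\E\,g\chi_m\cdot(\nu*(\overline{\chi_m}h))$.
Thus the left side of \eqref{eq:dual} is $\E\,gu_b-\E\,g'u_0$, where
\[
u_b=\re\sum_{m\in\cM}\ee(m\cdot b)\,\chi_m\cdot\big(\nu*(\overline{\chi_m}h_m)\big).
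\]
If $g'$ is the indicator of $\{u_0>0\}$, this is at most $\E(u_b)_+-\E(u_0)_+$.

For $j\le\ell$, expand $u_b^j$, writing each real part as half the sum of a term and its conjugate.
We obtain terms of the form $\ee(m\cdot b)\chi_m\prod_{i\le j}(\nu*h_i')$, where $\|m\|_\infty\le\ell k$ and the functions $|h_i'|\le1$ do not depend on $b$.
Their coefficients are positive and sum to $|\cM|^j$.
The terms with $m=0$ do not depend on $b$, and every other term has mean of modulus at most $\eta$. Hence
\[
|\E u_b^j-\E u_0^j|\le2|\cM|^j\eta.
\]
Since $|u_b|\le|\cM|$, choose a polynomial within $\delta/3$ of $t_+$ on $[-|\cM|,|\cM|]$.
Take $\ell$ at least its degree, and then take $\eta\le\delta$ small enough.
This proves \eqref{eq:dual}, and hence \eqref{eq:phases}.

The same argument for $\check\nu$ gives functions $f_a:G\to[0,1]$ with the analogous property in the first variable.
Partition $\T^k$ into small cubes, and replace $a$ and $b$ by the centers of their cubes.
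We obtain piecewise constant families $(f_a)$ and $(g_b)$ such that
\begin{equation}\label{eq:bothphases}
|B_m(f_a,g_b)-\ee(m\cdot(a+b))B_m(f,g)|\le3\delta\qquad(m\in\cM).
\end{equation}

\emph{Applying the torus inequality.}
Give $G\times G$ the nonnegative measure $\lambda(x,r)=M^{-1}\nu(r)\Phi(\varphi(r))$.
Its total mass differs from $1$ by at most $|\cM|\delta$, and
\[
\int f_a(x)g_b(x+r)\,d\lambda=\sum_{m\in\cM}\widehat\Phi(m)B_m(f_a,g_b).
\]
Integrating this identity against $W_0(a+b)$ and against $1$, and using \eqref{eq:bothphases}, gives
\begin{align*}
\int\!\!\iint f_a(x)g_b(x+r)W_0(a+b)\,da\,db\,d\lambda&=\sum_r\nu(r)W(\varphi(r))\gamma(r)+O(|\cM|\delta),\\
\int\!\!\iint f_a(x)g_b(x+r)\,da\,db\,d\lambda&=\sum_r\nu(r)\gamma(r)+O(|\cM|\delta).
\end{align*}
For each $(x,r)$, Lemma~\ref{lem:reverse} says that the inner double integral in the first line is at least the $q$th power of the one in the second.
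Jensen's inequality completes the proof when $\delta$ is small in terms of $\alpha$, $k$ and $\varepsilon$.
\end{proof}

\section{The construction of the finite blocks}\label{sec:blocks}

By a \emph{correlation sequence} we mean a sequence $\gamma(r)=\mu(A\cap T^{-r}B)$ arising from a p.p.s.
We write $\langle\nu,\gamma\rangle=\sum_r\nu(r)\gamma(r)$. The spectral theorem gives
\begin{equation}\label{eq:spectral}
|\langle\nu,\gamma\rangle-\langle\nu',\gamma\rangle|\le\sup_{\theta\in\T}|\widehat\nu(\theta)-\widehat{\nu'}(\theta)|.
\end{equation}

\begin{proposition}\label{prop:block}
Given $\alpha,c,\varepsilon\in(0,1)$ and $L\in\N$, there is $N_*>L$ with the following property.
Let $\nu$ be a finitely supported probability measure on $\N\cap[N_*,\infty)$ with $\nu(r)\le r^{-c}$.
Then there is a nonempty $D\subseteq\supp\nu$ such that:
\begin{enumerate}
\item[(a)] Every correlation sequence satisfies $\max_{r\in D}\gamma(r)\ge\langle\nu,\gamma\rangle^{1/(1-\alpha)}-\varepsilon$.
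\item[(b)] Let $0\le a\le\alpha$, and let $P\ge0$ be an even trigonometric polynomial of degree at most $L$ with $\widehat P(0)=1$.
There is a symmetric positive measure $\sigma$ on $\T$, of mass at most $1+\varepsilon$, with
\[
\widehat\sigma(n)=\widehat P(n)\quad(0<|n|\le L),\qquad\widehat\sigma(r)=-a\quad(r\in D).
\]
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section. Put
\[
q=\frac1{1-\alpha},\qquad\delta=\frac\varepsilon{10q},\qquad Q=\Big\lceil\frac{15000}{c\delta^2}\Big\rceil,\qquad
\kappa'=\frac\varepsilon{1+2Q+2L},\qquad\kappa=\frac{\kappa'}{2(2L+1)}.
\]
Choose $k$ with $2(2L+1)/(k\kappa^2)\le\delta$. It is important that $Q$ does not depend on $k$.
Take $\ell$ and $\eta$ from Lemma~\ref{lem:transference} with error $\delta$, and decrease $\eta$ so that
\begin{equation}\label{eq:eta}
(2\ell k+1)^k\eta\le\min\{\delta/2,\,1/(4k)\}.
\end{equation}
Finally, $N_*$ will be large in terms of all these parameters.

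\subsection{Choosing the rotation}

Let $N_b=2^{2^b}$ and $I_b=(N_b^{1/2},N_b]$. We consider only those $b$ for which $I_b$ meets $\supp\nu$.
On $I_b$ we have $\nu(r)\le N_b^{-c/2}$.
For each fixed $x>0$, the sum $\sum_bN_b^{-x}$ tends to zero as $N_*\to\infty$.
Choose a prime $M$ larger than every $N_b/\delta$, and regard $\nu$ as a measure on $G=\Z/M\Z$.

In each $I_b$, proceed as follows.
While the remaining measure has at least $N_b^{c/4}$ points in its support, apply Proposition~\ref{prop:invisible} to that support and subtract the largest possible multiple of the resulting measure.
Each step shrinks the support, and the mass left at the end is at most $N_b^{-c/4}$.
We obtain
\[
\nu\ge\sum_ip_i\pi_i,\qquad\sum_ip_i\ge1-\delta,
\]
where $p_i>0$ and each $\pi_i$ is a probability measure for which all but at most $\eta M$ characters are $(\ell,\eta)$-invisible.

Choose $\theta_1,\ldots,\theta_k\in M^{-1}\Z/\Z$ independently and uniformly, and put
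\[
\varphi(r)=(r\theta_1,\ldots,r\theta_k),\qquad z(n)=\frac1k\sum_{j=1}^k\ee(n\theta_j).
\]
Call $i$ \emph{good} if $\pi_i$ and $\varphi$ satisfy the hypothesis of Lemma~\ref{lem:transference}.
Since $M$ is a large prime, each $\chi_m$ occurring there is a uniformly random character.
By \eqref{eq:eta} and Markov's inequality, with probability at least $1/2$ the indices that are not good have total weight at most $\delta$.
Also, $|z(n)|^2$ has expectation $1/k$ for $0<|n|\le2L$. So with probability at least $1-\delta$,
\begin{equation}\label{eq:smalln}
|z(n)|\le\kappa\qquad(0<|n|\le2L).
\end{equation}
Fix a choice for which both events occur, and define
\[
\nu^*(r)=W(\varphi(r))\sum_{i\text{ good}}p_i\pi_i(r).
\]
By invisibility and \eqref{eq:eta}, the mass of $\nu^*$ is at most $1+\delta$.

Let $\gamma(r)=\mu(A\cap T^{-r}B)$.
For $x\in X$, define $f_x(n)=1_A(T^nx)$ and $g_x(n)=1_B(T^nx)$ for $0\le n<M$, and let $\gamma_x$ be their correlation on $G$.
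For $r\in\supp\nu$ we have $|\int\gamma_x(r)\,d\mu(x)-\gamma(r)|\le r/M\le\delta$.
Apply Lemma~\ref{lem:transference} to each good $\pi_i$ and each $\gamma_x$, and use Jensen's inequality in $i$ and $x$.
Since $t^q$ is $q$-Lipschitz on $[0,1]$, we obtain
\begin{equation}\label{eq:selected}
\langle\nu^*,\gamma\rangle\ge(\langle\nu,\gamma\rangle-3\delta)_+^q-3\delta\ge\langle\nu,\gamma\rangle^q-6q\delta.
\end{equation}

Next, for $|n|\le L$, consider
\[
\Delta_n(y)=\Big|\frac1k\sum_{j=1}^k\ee(n\theta_j)\big(\ee(y_j)+\alpha'\big)\Big|^2.
\]
Independence and \eqref{eq:firstcoefficient} give $\int\Delta_nW\le1/k$.
The trigonometric polynomial $\Delta_nW$ has degree at most $k+1\le\ell k$ in each variable, and the moduli of its coefficients sum to at most $4|\cM|$.
Invisibility and \eqref{eq:eta} therefore give
\[
\sum_r\nu^*(r)|z(r+n)+\alpha'z(n)|^2=\sum_r\nu^*(r)\Delta_n(\varphi(r))\le\frac2k.
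\]
Use Markov's inequality, \eqref{eq:smalln}, and $\alpha-\alpha'\le\kappa$.
Outside a set of $\nu^*$-mass at most $\delta$, we have
\begin{equation}\label{eq:typical}
|z(r)+\alpha|\le2\kappa,\qquad|z(r+n)|\le2\kappa\quad(0<|n|\le L).
\end{equation}

\subsection{Passing to a sparse sample}

Delete from $\nu^*$ the points at which \eqref{eq:typical} fails.
Then delete each interval $I_b$ whose remaining mass is less than $N_b^{-c/8}$.
This removes mass at most $2\delta$, and \eqref{eq:selected} with $\gamma=1$ shows that some interval survives.
For each surviving $b$, let $\lambda_b$ be the remaining measure on $I_b$, normalized to have mass one.
Then
\begin{equation}\label{eq:lambda}
\lambda_b(r)\le\|W\|_\infty N_b^{-3c/8}\le N_b^{-c/4},\qquad
\max_b\langle\lambda_b,\gamma\rangle\ge\langle\nu,\gamma\rangle^q-9q\delta.
\end{equation}

Put $n_b=\lfloor(c/100)\log N_b\rfloor$.
For each surviving $b$, draw $Qn_b$ points from $\lambda_b$, all independently, and assign $n_b$ of them to each of $Q$ classes.
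Let $D^1,\ldots,D^Q$ be the classes, taken over all $b$, and let $D$ be their union.
We claim that the following both hold with positive probability.
\begin{enumerate}
\item[(i)] For each $b$, the Fourier transform of the empirical measure of the sample in $I_b$ is uniformly within $\delta$ of $\widehat\lambda_b$.
\item[(ii)] No nontrivial combination of sample points from at most two classes, with coefficients in $\{0,\pm1,\pm2\}$, lies in $[-L,L]$.
\end{enumerate}

For (i), apply Hoeffding's inequality to the real and imaginary parts, with tolerance $\delta/3$, at $N_b^2$ equally spaced frequencies.
The failure probability is at most
\[
4N_b^2\exp(-Qn_b\delta^2/18)\le4N_b^{-2}.
\]
Both transforms are $2\pi N_b$-Lipschitz, so the bounds on this grid imply (i).

For (ii), fix two classes and let $I_b$ be the last interval containing a point with nonzero coefficient.
At most $(c/25)\log N_b$ points are available, so there are at most $5^{(c/25)\log N_b}\le N_b^{c/8}$ combinations.
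For each one, condition on every sample point except one from $I_b$ with nonzero coefficient.
By \eqref{eq:lambda}, the combination lies in $[-L,L]$ with probability at most $(2L+1)N_b^{-c/4}$.

The total failure probability is at most $\sum_b\big(4N_b^{-2}+Q^2(2L+1)N_b^{-c/8}\big)<1$, which proves the claim.
Fix such a sample. Its points are distinct by (ii).
Part (a) of Proposition~\ref{prop:block} follows from (i), \eqref{eq:spectral} and \eqref{eq:lambda}.

\subsection{Exact coefficients from Riesz products}

We now correct approximate Fourier coefficients by adding a small positive measure.
This step is an elementary case of Drury's interpolation theorem for Sidon sets \cite{Drury}.

Let $P$ and $a$ be as in part (b). Put $\rho=\frac1{2k}\sum_j(\delta_{\theta_j}+\delta_{-\theta_j})$, so that $\widehat\rho=\re z$, and set
\[
\sigma_0=P\cdot\Big(\frac a\alpha\rho+\Big(1-\frac a\alpha\Big)m_\T\Big).
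\]
This measure is positive and symmetric.
Since $|\widehat P|\le1$, the bounds \eqref{eq:smalln} and \eqref{eq:typical} give
\[
|\widehat\sigma_0(n)-\widehat P(n)|\le\kappa'\quad(|n|\le L),\qquad|\widehat\sigma_0(r)+a|\le\kappa'\quad(r\in D).
\]
Put $b_r=-(\widehat\sigma_0(r)+a)/\kappa'\in[-1,1]$ and
\[
\Pi_j(t)=\prod_{r\in D^j}(1+b_r\cos2\pi rt)\qquad(1\le j\le Q).
\]
By (ii), the nonnegative polynomial $\Pi_j$ has mean one and has coefficient $b_r/2$ at each $r\in D^j$.
Its coefficients vanish on $D\setminus D^j$ and for $0<|n|\le L$. Hence
\[
\sigma=\sigma_0+\Big(2\kappa'\sum_{j=1}^Q\Pi_j(t)+2L\kappa'+\sum_{0<|n|\le L}\big(\widehat P(n)-\widehat\sigma_0(n)\big)\ee(nt)\Big)m_\T
\]
is symmetric and positive, and has the prescribed coefficients.
Its mass is at most $1+(1+2Q+2L)\kappa'=1+\varepsilon$.
This proves Proposition~\ref{prop:block}.\qed

\section{The sets $R_s$ and the measures $\sigma_s$}\label{sec:assembly}

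\subsection{Assembling the blocks}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $c<1$.
Let $(\alpha_j)$ enumerate the rationals in $(0,1)$, and put $\varepsilon_j=2^{-j}$.
Suppose that $D_1,\ldots,D_{j-1}$ have been chosen, with union $E$.
Choose $L_j$ larger than every element of $E$ and such that $2\sum_{n\in E}n/(L_j+1)\le\varepsilon_j$.
Apply Proposition~\ref{prop:block}, with parameters $\alpha_j,c,\varepsilon_j,L_j$, to a measure $\nu_{n_j}$ with $n_j\ge j$ whose support is sufficiently far out.
Call the resulting set $D_j$. These sets are disjoint, since $\min D_j>L_j$.

We claim that whenever
\[
0\le a_i\le\alpha_i\prod_{h=i}^j(1+2\varepsilon_h)^{-1}\qquad(1\le i\le j),
\]
there is a symmetric probability measure with Fourier coefficient $-a_i$ on $D_i$ for every $i\le j$.
For $j=0$, take $m_\T$.
For the induction step, put $a_i'=(1+2\varepsilon_j)a_i$, and take a measure $\tau$ for $a_1',\ldots,a_{j-1}'$.
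Let $P$ be the convolution of $\tau$ with the Fej\'er kernel of degree $L_j$.
Apply Proposition~\ref{prop:block}(b) to $P$ and $a_j'$, and add the nonnegative density
\[
\sum_{n\in E}\frac{2n}{L_j+1}\big(1+\widehat\tau(n)\cos2\pi nt\big).
\]
This restores the coefficients of $\tau$ on $E$ and does not affect those on $D_j$.
The resulting measure has coefficient $-a_i'$ on $D_i$ for $i\le j$, and its mass is at most $1+2\varepsilon_j$.
Add Haar measure to make the mass exactly $1+2\varepsilon_j$, and normalize. This proves the claim.

Put $\alpha_j^*=\alpha_j\prod_{h\ge j}(1+2\varepsilon_h)^{-1}$.
Since $\alpha_j^*-\alpha_j\to0$, every open subinterval of $(0,1)$ contains $\alpha_j^*$ for infinitely many $j$.
For $s>2$, set $\alpha=1-2/s$ and
\[
R_s=\bigcup_{j:\,\alpha_j^*\ge\alpha}D_j.
\]
This indexing follows \cite[Section 5]{Farhangi}, and it gives item 3.
Along a subsequence with $\alpha_j^*\ge\alpha$ and $\alpha_j\to\alpha$, the exponents $1/(1-\alpha_j)$ tend to $s/2$.
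Proposition~\ref{prop:block}(a) then gives item 1.

For item 2, use the claim with $a_i=\alpha$ when $\alpha_i^*\ge\alpha$ and $a_i=0$ otherwise.
A weak limit is a symmetric probability measure $\tau$ with $\widehat\tau=-\alpha$ on $R_s$.
The coefficients of $(\alpha\delta_0+\tau)/(1+\alpha)$ vanish on $R_s$, and its atom at zero has mass at least $\alpha/(1+\alpha)=\beta_s$.
A convex combination with $m_\T$ has an atom of mass exactly $\beta_s$.
\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:sequences}]
Let $\nu_N$ be uniform on $\{a_n:\sqrt N<n\le N\}$.
For large $N$, these measures satisfy \eqref{eq:spread} with $c=1/(2C)$, and the lower limit in \eqref{eq:main} with $B=A$ is $I(A)$.
Apply Theorem~\ref{thm:main}, noting that $\beta_s$ ranges over $(0,1/2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conjecture}]
We use the following part of \cite[Theorem 2.2]{FRM}: a real positive-definite sequence has nonnegative supremum on every set of nice recurrence.

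Let $c$ be as in the definition of positive dimension.
Let $\mathcal W_j$ be the convex set of finitely supported probability measures $\nu$ on $R\cap[j,\infty)$ with $\nu(r)\le r^{-c}$.
Given a probability measure $\sigma$ on $\T$, put
\[
E=\{r\in R:\re\widehat\sigma(r)>-1/(2j)\}.
\]
Then $R\setminus E$ is not a set of nice recurrence, so the counting function of $E$ is not $O(N^c)$.
It follows that $\sum_{r\in E}r^{-c}=\infty$, so some member of $\mathcal W_j$ is supported in $E$.

The probability measures on $\T$ form a compact convex set.
The minimax theorem therefore gives $\nu_j\in\mathcal W_j$ with $\re\widehat\nu_j\ge-1/j$ everywhere on $\T$.
Applying the spectral theorem to $1_A-\mu(A)$, we obtain
\[
\sum_r\nu_j(r)\mu(A\cap T^{-r}A)\ge\mu(A)^2-1/j.
\]
Theorem~\ref{thm:main} now gives sets $R_s$ of $s$-nice recurrence satisfying items 2 and 3.
For $2<t<s$ we have $\beta_t<\beta_s$, so \eqref{eq:atom} shows that $R_s$ is not $t$-nice. In particular, it is not $2$-nice.
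\end{proof}

\section{Questions and future work}\label{sec:questions}

The proof of Proposition~\ref{prop:invisible} loses small powers of $N$, and the power saving in \eqref{eq:parseval} pays for them.
A different idea is therefore needed for the remaining cases of Farhangi's conjecture.
Theorem~\ref{thm:main} suggests looking for a statement that does not mention recurrence of the ambient set.

\begin{question}
Does Theorem~\ref{thm:main} remain true if \eqref{eq:spread} is replaced by the condition that, for each $C$, the largest $\nu_j$-measure of a set with Sidon constant at most $C$ tends to zero?
\end{question}

Our blocks satisfy their recurrence estimate only up to an additive error.
The method thus needs strong recurrence of the ambient set, and it leaves the following question open.

\begin{question}
Does every set of recurrence contain a set of recurrence that is not vdC?
\end{question}

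\end{document}
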